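\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kbar}{{\overline k}}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\Tbar}{{\overline T}}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathrm R}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Strong approximation for a toric variety: a short proof]
{A short proof of strong approximation\\ for a toric variety}
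\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei proved that, on a smooth toric variety over a number field whose invertible
functions are geometrically constant, the complement of any closed subset of
codimension at least $2$ satisfies strong approximation with algebraic
Brauer--Manin obstruction off any one place. We give a short proof which uses
neither fans nor the theory of universal torsors.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a variety over a number field $k$, and let $U(\A_k)^{\Br_1}$ be the
set of its adelic points orthogonal to
$\Br_1(U)=\ker(\Br(U)\to\Br(\overline U))$. Given a finite set $S$ of places,
$U$ satisfies \emph{strong approximation with algebraic Brauer--Manin
obstruction off $S$} if the projection of $U(\A_k)^{\Br_1}$ to $U(\A_k^S)$ lies
in the closure of $U(k)$.

Off the infinite places, this property is due to Harari \cite{Har08} for tori
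and to Cao and Xu \cite{CX18} for smooth toric varieties. It is more delicate
to remove a closed subset of codimension at least $2$, because the group no
longer acts. For homogeneous spaces, see \cite{CLX19}. For toric varieties
without nonconstant regular functions, where one can take $S=\emptyset$, see
\cite{Che24,WXZ26,Wan26}. The purpose of this note is a simpler proof of the
following result.

\begin{theorem*}[Wei \cite{Wei21}]
Let $X$ be a smooth toric variety over a number field $k$, and assume
$\kbar[X]^\times=\kbar^\times$. For every closed subset $W\subset X$ of
codimension at least $2$ and every place $v_0$ of $k$, strong approximation with
algebraic Brauer--Manin obstruction off $v_0$ holds for $U=X\setminus W$.
\end{theorem*}

The proof in \cite{Wei21} applies descent theory to the universal torsors of
$U$, and relates them to an affine space through a morphism of fans. The
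shortest earlier route that we know is that of Wang \cite[\S\S3--4]{Wan26}. It
is written for $\kbar[X]=\kbar$, but gives the theorem when combined with
\cite[Lemma 2.1]{Wei21}. It needs the description of $X$ by a fan with Galois
action, Cox's presentation of $X$ as the base of a torsor \cite{Cox95} in its
form over $k$, the descent theorem for open varieties, and the twists of this
torsor. The argument of \cite{WXZ26} needs fans, universal torsors and relative
strong approximation for tori.

We replace these tools by two elementary observations on the boundary divisors
of the open torus $T\subset X$.
\begin{enumerate}
\item Their valuations are invariant under $T$, and so can be computed one
character at a time. This gives all the required geometry at once, including
the control of $W$ (Lemma \ref{lem:extend}).
\item Dividing by their local equations maps $X$, Zariski locally, to $T$. This
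turns an adelic point of $X$ into one of $T$, to which Poitou--Tate duality
applies directly (Lemma \ref{lem:lift}).
\end{enumerate}
That duality, on which the descent theorem itself rests, is the only deep
result we quote. We quote no theorem on toric varieties, and no approximation
theorem beyond those for the line.

Several ideas are borrowed. The plan of mapping a large open subset of an
affine space to $U$ is Wei's, and so is the use of a line in
Lemma \ref{lem:line}. The homomorphism $\pi$ below comes from
Colliot-Th\'el\`ene and Sansuc \cite[\S2.3]{CTS87}. Combining cup products with
duality is the basic mechanism of their theory; compare
\cite[Proposition 3.1]{HS13}. Translates of $\pi$ by points of $T(k)$ are used
in \cite{Wei21,CX18,WXZ26}. The description of invariant valuations is
classical in toric geometry.

In Section \ref{sec:application}, we change the line into a weighted curve and
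recover the main theorem of \cite{WXZ26}.

\section{Proof of the main theorem}\label{sec:main}

Varieties are separated and geometrically integral. A bar denotes base change
to an algebraic closure $\kbar$, and $\Gamma_k=\Gal(\kbar/k)$. A \emph{basic}
open subset of $U(\A_k)$ is a product $\Omega=\prod_v\Omega_v$ of open subsets
$\Omega_v\subset U(k_v)$ such that, for almost all $v$, $\Omega_v$ is the set
of $\OO_v$-points of a fixed model of $U$. Besides the implicit function
theorem over $k_v$, we use three standard facts.
\begin{enumerate}
\item[(A)] The field $k$ is dense in $\prod_vk_v$, and also in the ring of
adeles with any one place omitted \cite[\S\S6, 15]{Cas67}.
\item[(B)] Let a smooth variety $X$ be covered by finitely many nonempty open
subsets $X_j$. Then $\Br(X)$ and the $\Br(X_j)$ inject into the Brauer group of
the function field, and $\Br(X)=\bigcap_j\Br(X_j)$. This is Grothendieck's
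injectivity theorem together with the Mayer--Vietoris sequence
\cite[\S\S3.2, 3.5]{CTSk21}.
\item[(C)] (Poitou--Tate duality, see \cite[Th\'eor\`eme 6.3]{Dem11}.) Let $G$
be a $k$-group of multiplicative type with character group $\widehat G$. Let
$(c_v)\in\prod_vH^1(k_v,G)$, with $c_v$ in the image of $H^1(\OO_v,G)$ for
almost all $v$. If $\sum_v\inv_v(c_v\cup\alpha)=0$ for all
$\alpha\in H^1(k,\widehat G)$, then $(c_v)$ comes from $H^1(k,G)$.
\end{enumerate}

We begin with a variant of \cite[Lemma 2.1]{Wei21}.

\begin{lemma}\label{lem:line}
Let $Y\subset\mathbb A^n_k$ be an open subset whose complement $Z$ has
codimension at least $2$, and let $g:Y\to U$ be a morphism to a $k$-variety.
Let $\Omega\subset U(\A_k)$ be a basic open subset with
$\Omega_{v_0}=U(k_{v_0})$. If $g(Y(k_v))$ meets $\Omega_v$ for every $v$, then
$U(k)$ meets $\Omega$.
\end{lemma}

\begin{proof}
Take any $a\in Y(k)$. Then $g(a)\in\Omega_v$ for all $v$ outside a finite set
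$\Sigma$. Let $C$ be the Zariski closure of the image of
\[
Z\times\mathbb A^1\to\mathbb A^n,\qquad (z,r)\mapsto a+r(z-a).
\]
Since $\dim C<n$, fact (A) gives $b\in Y(k)\setminus C$ with $g(b)\in\Omega_v$
for all $v\in\Sigma$. If $a+s(b-a)=z\in Z(\kbar)$ for some $s\in\kbar$, then
$s\ne0$ and $b=a+s^{-1}(z-a)\in C$, which is false. So
$\gamma(s)=g(a+s(b-a))$ defines a morphism $\gamma:\mathbb A^1_k\to U$.

The open set $\gamma^{-1}(\Omega)\subset\A_k$ contains the adele equal to $1$
at the places of $\Sigma$ and to $0$ elsewhere, and it imposes no condition at
$v_0$. By (A) it contains some $s\in k$, and $\gamma(s)\in U(k)\cap\Omega$.
\end{proof}

From now on, $X$, $W$ and $U$ are as in the theorem. Thus $X$ has a dense open
subset $T$ which is a torus, and the action of $T$ by translations extends to
$X$. Let $D_1,\dots,D_n$ be the prime divisors of $\Xbar$ that do not meet
$\Tbar$, and let $\nu_i$ be the valuation of $\kbar(X)$ defined by $D_i$. Let
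$E$ be the \'etale $k$-algebra corresponding to the $\Gamma_k$-set
$\{D_1,\dots,D_n\}$, and put
\[
M=\R_{E/k}(\Gm)\ \subset\ V=\R_{E/k}(\mathbb A^1)\cong\mathbb A^n_k .
\]
Over $\kbar$, the space $V$ has coordinates $y_1,\dots,y_n$, permuted by
$\Gamma_k$ in the same way as the $D_i$, and $M$ is given by
$y_1\cdots y_n\neq0$. Define a $k$-homomorphism $\pi:M\to T$ by the
equivariant map of character groups
\begin{equation}\label{eq:pi}
\pi^*:\widehat T\to\widehat M,\qquad
\pi^*\chi=y_1^{\nu_1(\chi)}\cdots y_n^{\nu_n(\chi)}.
\end{equation}
A character in the kernel of $\pi^*$ has trivial divisor on $\Xbar$. It lies in
$\kbar[X]^\times=\kbar^\times$, so it is trivial. Hence $\pi^*$ is injective,
and $\pi$ is surjective and smooth. Let $G$ be the kernel of $\pi$.

\begin{lemma}\label{lem:extend}
For every $t\in T(k)$, the rational map $V\dashrightarrow U$,
$m\mapsto t\pi(m)$, is defined outside a closed subset of codimension at
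least $2$.
\end{lemma}

\begin{proof}
Replacing $W$ by $t^{-1}W$, we may assume $t=1$. The domain of definition over
$\kbar$ is $\Gamma_k$-stable and descends to $k$ together with the map, so we
may work over $\kbar$. We must show that the map is defined at every point
$\eta\in V$ of codimension $1$. If $\eta\in M$, then $\pi(\eta)$ has
codimension at most $1$ by flatness, so $\pi(\eta)\notin W$.

Otherwise $\eta$ is the generic point of a hyperplane $y_i=0$. We claim that
every nonzero $h=\sum_\chi c_\chi\chi\in\kbar[T]$ satisfies
\begin{equation}\label{eq:val}
\nu_i(h)=\min\{\nu_i(\chi):c_\chi\ne0\}=\ord_\eta(\pi^*h).
\end{equation}
Being connected, $T$ preserves $D_i$. So the subspace
$\{h'\in\kbar[T]:\nu_i(h')\ge\nu_i(h)\}$ is stable under translations, and is
therefore spanned by characters. As it contains $h$, it contains every $\chi$
with $c_\chi\neq0$. Together with the ultrametric inequality, this gives the
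first equality. The second follows from \eqref{eq:pi}, because the $\pi^*\chi$
are distinct Laurent monomials.

By \eqref{eq:val}, we have $\ord_\eta\circ\,\pi^*=\nu_i$ on $\kbar(X)$. Thus
$\pi^*$ induces a local homomorphism of discrete valuation rings
$\OO_{X,D_i}\to\OO_{V,\eta}$. In other words, $\pi:V\dashrightarrow X$ is
defined at $\eta$ and sends it to the generic point of $D_i$, which is not
in $W$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $(x_v)\in X(\A_k)^{\Br_1}$. There is $t\in T(k)$ such that, for every $v$,
the point $x_v$ lies in the closure of $t\pi(M(k_v))$ in $X(k_v)$.
\end{lemma}

\begin{proof}
\emph{Local maps to $T$.} Over $\kbar$, the scheme $X\times_kE$ is a disjoint
union of $n$ copies of $\Xbar$. The divisor equal to $D_i$ on the $i$-th copy
is $\Gamma_k$-invariant, so it comes from a Cartier divisor on $X\times_kE$.
This divisor is principal over each semilocal ring $\OO_{X,x}\otimes_kE$. Hence
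$X$ has a finite cover by nonempty open subsets $X_j$ such that the divisor has
an equation $f_j$ on $X_j\times_kE$. We view $f_j$ as a $k$-morphism $X_j\to V$.
Its coordinate $y_i\circ f_j$ has divisor $D_i$ on $\Xbar_j$, so
$f_j(X_j\cap T)\subset M$. Define $u_j:X_j\cap T\to T$ by
\begin{equation}\label{eq:factor}
x=u_j(x)\,\pi(f_j(x)).
\end{equation}
For each $\chi\in\widehat T$, the function
$\chi\circ u_j=\chi\cdot\prod_i(y_i\circ f_j)^{-\nu_i(\chi)}$ has trivial
divisor on $\Xbar_j$, so it is a unit there. Therefore $u_j$ extends to a
$k$-morphism $u_j:X_j\to T$.

Spread out the cover and the maps $u_j$. For almost all $v$, the point $x_v$ is
an $\OO_v$-point of $X$, hence of some $X_j$, since $\OO_v$ is local. So we can
choose indices $j(v)$ with $x_v\in X_{j(v)}(k_v)$ such that the points
$z_v=u_{j(v)}(x_v)$ form an element of $T(\A_k)$.

\smallskip
\emph{Duality.} For each $k$-scheme $P$, the sequence $1\to G\to M\to T\to1$
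gives a homomorphism $\delta:T(P)\to H^1(P,G)$ with kernel $\pi(M(P))$,
functorial in $P$. Let $\alpha\in H^1(k,\widehat G)$. By \eqref{eq:factor}, the
class $\delta(u_j)\cup\alpha\in\Br(X_j)$ agrees with
$\delta(\mathrm{id}_T)\cup\alpha$ on $X_j\cap T$. By (B), these classes are the
restrictions of a single $\beta\in\Br(X)$. As $\alpha$ vanishes over $\kbar$,
(B) also shows that $\beta\in\Br_1(X)$. Hence
\[
\sum_v\inv_v(\delta(z_v)\cup\alpha)=\sum_v\inv_v\beta(x_v)=0 .
\]
For almost all $v$ we have $z_v\in T(\OO_v)$, so that $\delta(z_v)$ comes from
$H^1(\OO_v,G)$. By (C), the family $(\delta(z_v))$ comes from a class in
$H^1(k,G)$. Since $H^1(k,M)=0$ by Hilbert's Theorem 90, this class is
$\delta(t)$ for some $t\in T(k)$. Thus $z_v\in t\pi(M(k_v))$ for all $v$.

The coset $t\pi(M(k_v))$ is open in $T(k_v)$ because $\pi$ is smooth. Its
inverse image $N_v$ under $u_{j(v)}$ is therefore an open neighbourhood of
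$x_v$ in $X(k_v)$, and \eqref{eq:factor} gives
$N_v\cap T(k_v)\subset t\pi(M(k_v))$. Since $X$ is smooth, $T(k_v)$ is dense in
$X(k_v)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $(x_v)\in U(\A_k)^{\Br_1}$, and let $\Omega$ be a basic open neighbourhood
of it with $\Omega_{v_0}=U(k_{v_0})$. We must show that $U(k)$ meets $\Omega$.
By functoriality $(x_v)\in X(\A_k)^{\Br_1}$. As $\Omega_v$ is open in $X(k_v)$,
Lemma \ref{lem:lift} gives $t\in T(k)$ and points $m_v\in M(k_v)$ with
$t\pi(m_v)\in\Omega_v$ for all $v$. Let $Y\subset V$ be the domain of definition
of $t\pi:V\dashrightarrow U$, and let $g:Y\to U$ be the resulting morphism. Then
$m_v\in Y(k_v)$ and $g(m_v)\in\Omega_v$. By Lemma \ref{lem:extend},
$V\setminus Y$ has codimension at least $2$, so Lemma \ref{lem:line} applies.
\end{proof}

\begin{remark}
The pull-backs of $M\to T$ along the $u_j$ glue to the torsor that the earlier
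proofs use. We never need its total space, its type or its twists. The reason
is that Lemma \ref{lem:line} asks only for one local point $m_v$ at each place,
with no integrality condition, and such points can be found in $M$.
\end{remark}

\section{An application}\label{sec:application}

When all regular functions on $X$ are constant, no place has to be omitted.
This is a theorem of Wei, Xu and Zhu, proved again in \cite{Wan26}. It follows
from Lemmas \ref{lem:extend} and \ref{lem:lift} with a different curve. The
positive weights below appear in \cite{Che24,WXZ26,Wan26}. The curve is a
simpler form of one that Wang uses to connect rational points
\cite[Lemma 5.1]{Wan26}.

\begin{proposition}[{\cite[Theorem 1.2]{WXZ26}}]
In the situation of the main theorem, assume that $\kbar[X]=\kbar$. Then $U(k)$
is dense in $U(\A_k)^{\Br_1}$.
\end{proposition}

\begin{proof}
Stiemke's lemma \cite{Sti15} says that a subspace of $\mathbb Q^n$ which meets
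$\mathbb Q_{\ge0}^n$ only in $0$ is orthogonal to a vector of
$\mathbb Q_{>0}^n$. By assumption, no nontrivial character of $T$ has an
effective divisor on $\Xbar$. So there are integers $w_i>0$ with
$\sum_iw_i\nu_i(\chi)=0$ for all $\chi\in\widehat T$. Replacing $(w_i)$ by the
sum of its conjugates, we may assume that it is $\Gamma_k$-invariant. Then
$\lambda(s)=(s^{w_1},\dots,s^{w_n})$ is a $k$-morphism $\mathbb A^1\to V$ with
$\lambda(0)=0$, and $\lambda(\Gm)\subset G$ by \eqref{eq:pi}.

Let $\Omega$ be any basic open subset meeting $U(\A_k)^{\Br_1}$. As in the
proof of the main theorem, we obtain $g:Y\to U$ such that $Z=V\setminus Y$ has
codimension at least $2$ and $g(Y(k_v))$ meets $\Omega_v$ for all $v$. The
rational map $t\pi$ is invariant under coordinatewise multiplication by $G$,
hence so are its domain of definition $Y$ and the morphism $g$.

Choose $a$, $\Sigma$ and $b$ as in the proof of Lemma \ref{lem:line}, now
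taking for $C$ the closure of the image of $Z\times\mathbb A^1$ under
$(z,s)\mapsto z-\lambda(s)a$. Since $b\notin C$, the formula
$\gamma(s)=g(b+\lambda(s)a)$ defines a morphism $\mathbb A^1_k\to U$. For
$s\ne0$, invariance gives $\gamma(s)=g(a+\lambda(s^{-1})b)$. So $\gamma$ extends
to $\mathbb P^1_k\to U$, with $\gamma(0)=g(b)$ and $\gamma(\infty)=g(a)$. The
open subset $\gamma^{-1}(\Omega)$ of $\mathbb P^1(\A_k)=\prod_v\mathbb P^1(k_v)$
contains the point equal to $0$ at the places of $\Sigma$ and to $\infty$
elsewhere. By (A) it contains some $s\in k$, and
$\gamma(s)\in U(k)\cap\Omega$.
\end{proof}

\end{document}
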